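# A short proof of Zhou's gradient estimate for degenerate Isaacs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhou proved a weighted interior gradient estimate for the value of a degenerate, rotation-invariant stochastic differential game with Lipschitz data. We prove his theorem by one doubling-of-variables argument with one explicit weight. The resulting inequality contains both the gradient estimate and the comparison principle, so it also identifies the value with the unique viscosity solution. The proof needs no quasiderivatives, change of measure, dynamic programming principle or elliptic regularity theory.

## 1. Introduction

### 1.1. The theorem

Let $A,B$ be separable metric spaces. The $d\times d_1$ matrices $\sigma^{\alpha\beta}$, the vectors $b^{\alpha\beta}$ and the numbers $c^{\alpha\beta}\ge0$ are continuous on $A\times B$, and $f^{\alpha\beta}(x)$ is Borel. Let $D=\{\psi>0\}\subset\mathbb R^d$ be a bounded domain, where $\psi\in C^3(\mathbb R^d)$ and $|\nabla\psi|\ge1$ on $\partial D$. A constant $K_0\ge1$ bounds
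$$
\|\sigma^{\alpha\beta}\|,\quad |b^{\alpha\beta}|,\quad c^{\alpha\beta},\quad \|f^{\alpha\beta}\|_{C^{0,1}(\bar D)},\quad \|g\|_{C^{0,1}(\partial D)},\quad \|\psi\|_{C^3(\bar D)},
$$
where $\|\sigma\|^2=\operatorname{tr}\sigma\sigma^*$. We extend $g$ to $\mathbb R^d$ with the same bound and Lipschitz constant, and usually omit the indices $\alpha\beta$. Put $a=\frac12\sigma\sigma^*$ and
$$
L\varphi=\operatorname{tr}(a\nabla^2\varphi)+b\cdot\nabla\varphi,\qquad H^{\alpha\beta}[\varphi]=L\varphi-c\varphi+f,
$$
$$
H[\varphi](x)=H(\nabla^2\varphi,\nabla\varphi,\varphi,x)=\inf_\beta\sup_\alpha H^{\alpha\beta}[\varphi](x).
$$
Subsolutions satisfy $H\ge0$ in the viscosity sense, and supersolutions satisfy $H\le0$.

Let $w$ be a $d_1$-dimensional Wiener process on any complete filtered probability space. For progressively measurable controls $\alpha_\cdot,\beta_\cdot$, set
$$
x_s=x+\int_0^s(\sigma\,dw+b\,ds'),\qquad \phi_s=\int_0^sc\,ds',
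$$
and let $\tau$ be the exit time of $x_s$ from $D$. The payoff and the upper value are
$$
J(x;\alpha_\cdot,\beta_\cdot)=E\Big[\int_0^\tau f^{\alpha_s\beta_s}(x_s)e^{-\phi_s}ds+g(x_\tau)e^{-\phi_\tau}\Big],\qquad
v^+(x)=\sup_{\mu}\inf_{\beta_\cdot}J(x;\mu(\beta_\cdot),\beta_\cdot).
$$
Here $\mu$ ranges over nonanticipating strategies: if two controls agree $ds\otimes dP$-a.e. up to a deterministic time, so do their images.

The assumptions are:

- **(A1)** $L\psi\le-1$ in $D$ for all $\alpha,\beta$.
- **(A2)** $H(q^*\gamma q,p,z,x)=H(\gamma,p,z,x)$ for every orthogonal matrix $q$.

(A1) is Assumption 2.1 of [Z]. Assumption 2.2 there says that $H$ equals one of two expressions, obtained by letting one player or the other replace $a$ by $qaq^*$. This implies (A2). Indeed, both expressions are constant on the connected orbit $\{q^*\gamma q\}$, so the continuous function $H$ takes at most two values on it and is constant.

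We also make explicit a measurability condition that is tacit in [Z]: *either $f$ is continuous in $\alpha$, or $A$ is a Borel subset of a Polish space*. The proof in [Z] rests on [K2], which assumes the first alternative. Some such condition is necessary, since the theorem is false without it (Section 5).

**Theorem 1** (Zhou [Z, Theorem 2.1]). *Under (A1) and (A2), $v^+\in C^{0,1}_{\rm loc}(D)\cap C(\bar D)$, and $v^+$ is the unique viscosity solution in $C(\bar D)$ of $H=0$ in $D$ with boundary values $g$. Almost everywhere in $D$,*
$$
|\nabla v^+\cdot\xi|\le N\Big(|\xi|+\frac{|\nabla\psi\cdot\xi|}{\sqrt\psi}\Big)\quad\text{for all }\xi\in\mathbb R^d,\qquad N=N(K_0,d).\tag{1}
$$

### 1.2. Previous work

Krylov [K1] proved interior Lipschitz regularity for one player with $b=c=0$. Ivochkina [Iv] gave a more transparent version of his method for Hessian equations. Zhou added lower-order terms in [Z1] and treated games in [Z].

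The proof in [Z] is the only proof of Theorem 1 that I know. It approximates the game by nondegenerate ones and applies [Ko] and global $C^{1,\gamma}$ regularity. It then differentiates the dynamic programming principle of [K2] along quasiderivatives built from a time change, a rotation and a Girsanov transformation. These are controlled by two barriers, used alternately along a sequence of stopping times. The necessary estimates are imported from [Z1, Sections 6–7].

Recently Caneti and Ferrari [CF] proved purely interior Lipschitz estimates for operators $\sum a_i\lambda_i(\nabla^2u)$ with $a_i\ge0$ and $a_1+a_d>0$, where $\lambda_1\le\dots\le\lambda_d$ are the eigenvalues. No purely interior estimate can give Theorem 1. The theorem covers $\lambda_2+\lambda_3=0$ in $\mathbb R^4$, which is solved by $\sqrt{|x_1|}$.

### 1.3. What is new

The new contribution is the proof, which derives Theorem 1 from the following comparison inequality.

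**Theorem 2.** *Assume (A1) and (A2). Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution in $D$, with*
$$
|u-g|\le C_0\sqrt\psi,\qquad |v-g|\le C_0\sqrt\psi.\tag{2}
$$
*Then, whenever the segment $[x,y]$ lies in $D$,*
$$
u(x)-v(y)\le N\Big(|x-y|+\frac{|\psi(x)-\psi(y)|}{\sqrt{\psi(y)}}\Big),\qquad N=N(K_0,d,C_0).\tag{3}
$$

Three things make the argument short.

1. One weight, (4) below, works on the whole domain. There are no barriers to glue.
2. We compare $e^{\varepsilon u(x)}$ with $1+\varepsilon v(y)$. This requires no differentiability, and the convexity of the exponential replaces the Girsanov transformation.
3. Since (3) applies to semicontinuous functions, it suffices to trap $v^+$ between two Perron envelopes. Itô's formula does this.

The outside tools are Itô's formula and the theorem on sums, together with a standard selection theorem if $f$ is discontinuous in $\alpha$.

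Several ideas are borrowed. Rescaling and rotating the noise comes from the quasiderivative method of Krylov and Zhou; our $r$ and $M$ are modelled on $r_1$ and $P_1$ in [Z]. Testing the matrix inequality on coupled directions follows Ishii and Lions [IL]. The exponential is a form of Bernstein's device. Section 4 is a piecewise smooth variant of the Perron arguments of Ishii [Is], Bayraktar and Sîrbu [BS], and especially Sîrbu [S].

Constants $C$ and $O(\cdot)$ depend only on $K_0$ and $d$, and in Section 3 also on $C_0$.

## 2. The weight

**Lemma 3.** *There is $\kappa=\kappa(K_0,d)>0$ such that $|\nabla\psi(y)|\ge\kappa$ whenever $0<\psi(y)\le\kappa$.*

*Proof.* Suppose that $\psi(y)$ and $|\nabla\psi(y)|$ are both at most $\rho^3$. Since $|\nabla\psi|\ge1$ on $\partial D$, we have $1\le\rho^3+C\operatorname{dist}(y,\partial D)$. Thus $\operatorname{dist}(y,\partial D)>\rho$ if $\rho$ is small. For every unit vector $e$,
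$$
0<\psi(y+\rho e)\le\tfrac12\rho^2\,e\cdot\nabla^2\psi(y)e+C\rho^3 .
$$
Hence $\nabla^2\psi(y)\ge-C\rho I$ and $L\psi(y)\ge-C\rho$. For small $\rho=\rho(K_0,d)$ this contradicts (A1). Take $\kappa=\rho^3$. ∎

On the open set $\Sigma=\{(x,y):[x,y]\subset D\}$ write
$$
\xi=x-y,\qquad t=\psi(y),\qquad \eta=\psi(x)-\psi(y).
$$
For constants $K\ge1$ and $0<\lambda\le\frac18$, to be chosen, define
$$
W=h(t)|\xi|^2+K\frac{\eta^2}{G(t)},\qquad h(t)=\lambda+1-e^{-Kt},\qquad G(t)=\int_0^t\frac{ds}{h(s)}.\tag{4}
$$
The function $h$ is increasing and $\lambda\le h\le2$. So $t/h(t)\le G(t)\le t/\lambda$, and
$$
\lambda\big(|\xi|^2+\eta^2/t\big)\le W\le2K\big(|\xi|^2+\eta^2/t\big).\tag{5}
$$

A *similarity* is a matrix $M=mq$ with $m>0$ and $q$ orthogonal. Given a number $r$ and a similarity $M$, define constant-coefficient operators on functions $F(x,y)$ by
$$
\partial_kF=(1+r)\sigma_k\cdot F_x+M\sigma_k\cdot F_y,\qquad
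\mathcal LF=\tfrac12\sum_{k=1}^{d_1}\partial_k^2F+(1+r)^2b\cdot F_x+m^2b\cdot F_y .
$$
Here $\sigma_k$ are the columns of $\sigma$, and we write $\partial=(\partial_1,\dots,\partial_{d_1})$. The chain rule reads
$$
\mathcal L\,F(z)=\sum_iF_i\,\mathcal Lz^i+\tfrac12\sum_{i,j}F_{ij}\,\partial z^i\cdot\partial z^j.
$$
We will choose $r$ and $M$ at a given point; they are never differentiated.

**Lemma 4.** *There are $K,\lambda,\delta>0$, depending only on $K_0$ and $d$, with the following property. Let $(x,y)\in\Sigma$ satisfy $|\xi|\le\delta$ and $|\eta|\le t/2$. Then there are $r\in[-\frac12,\frac12]$ and a similarity $M=I+O(|\xi|)$ such that, at $(x,y)$ and for all $\alpha,\beta$,*
$$
\mathcal Lt\le-\tfrac12,\qquad \mathcal LW\le-\lambda\big(r^2+|\xi|^2\big)+\lambda^{-2}|\sigma^*W_x|^2.\tag{6}
$$

*Proof.* We choose $\delta$, then $K$, then a threshold $t_0\le\min(\kappa,\frac18)$, and finally $\lambda\le t_0$. In this proof, $C$ and $O(\cdot)$ do not depend on these choices.

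**Near the boundary: $t\le t_0$.** Put $n=\nabla\psi(y)$ and $n'=\nabla\psi(x)$. Then $|n|\ge\kappa$, and $|n'-n|\le C|\xi|\le\kappa/2$ for small $\delta$. Let $M^*$ be $|n'|/|n|$ times the rotation in the plane of $n,n'$ that aligns $n$ with $n'$; if they are parallel, no rotation is needed. Then
$$
M^*\nabla\psi(y)=\nabla\psi(x),\qquad |M-I|=|n'-n|/|n|\le C|\xi|.
$$
Take
$$
r=\frac{\eta G'}{G}=\frac{\eta}{hG},\qquad\text{so that}\quad |r|\le\frac{|\eta|}{t}\le\frac12 .
$$
With $p=\sigma^*\nabla\psi(x)$ and $\ell=L\psi(x)\le-1$, the definitions give
$$
\begin{aligned}
\partial t&=p, & \mathcal Lt&=\ell+O(|\xi|),\\
\partial\eta&=rp, & \mathcal L\eta&=(2r+r^2)\ell+O(|\xi|),\\
\partial|\xi|^2&=2r\sigma^*\xi+O(|\xi|^2),\qquad & \mathcal L|\xi|^2&=O(r^2+|\xi|^2).
\end{aligned}
$$
The last line uses $\partial_k\xi=r\sigma_k+(I-M)\sigma_k$ and $\mathcal L\xi=((1+r)^2-m^2)b$. Fix $\delta$ so small that also $\mathcal Lt\le-\frac12$.

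Since $h''=-Kh'$, the first term of $W$ satisfies
$$
\mathcal L\big(h|\xi|^2\big)\le h'\Big(-\tfrac12+C|p|-\tfrac K2|p|^2\Big)|\xi|^2+2h'r\,p\cdot\sigma^*\xi+Ch\big(r^2+|\xi|^2\big).\tag{7}
$$
For the second term, the chain rule gives
$$
\mathcal L\frac{\eta^2}{G}=\frac{2\eta}{G}\mathcal L\eta-\frac{\eta^2G'}{G^2}\mathcal Lt+\frac1G\Big|\partial\eta-\frac{\eta G'}{G}\partial t\Big|^2-\frac{\eta^2G''}{2G^2}|\partial t|^2 .
$$
The third term vanishes by the choice of $r$ and $M$. Substituting $\eta/G=hr$, $G'=1/h$ and $G''=-h'/h^2$, and using $(3+2r)\ell\le-2$, we get
$$
\begin{aligned}
\mathcal L\frac{\eta^2}{G}&=hr^2(3+2r)\ell+h\,O(|r||\xi|)+\tfrac12h'r^2|p|^2\\
&\le-hr^2+Ch|\xi|^2+\tfrac12h'r^2|p|^2 .
\end{aligned}\tag{8}
$$
With $C$ as in (7), fix $K\ge\max(C+1,2C^2)$. Then $C|p|-\frac K2|p|^2\le\frac14$. Adding $K$ times (8) to (7) yields
$$
\mathcal LW\le\Big(-\frac{h'}4+CKh\Big)|\xi|^2-hr^2+h'\Big(2r\,p\cdot\sigma^*\xi+\frac K2r^2|p|^2\Big).
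$$
The coefficient of $|\xi|^2$ equals $-K/4$ when $t=\lambda=0$. Fix $t_0$ so that it is at most $-\frac18$ whenever $t,\lambda\le t_0$.

Expanding the square shows that the last bracket is at most $K^{-1}|\sigma^*\xi+Krp|^2$. Moreover,
$$
\sigma^*W_x=2h(\sigma^*\xi+Krp),\qquad 0<h'\le K,\qquad h\ge\lambda .
$$
This proves (6) for every $\lambda\le t_0$.

**In the interior: $t>t_0$.** Take $r=0$ and $M=I$. Then $\mathcal Lt=L\psi(y)\le-1$, while $\partial\xi$ and $\mathcal L\xi$ vanish. As $h$ is concave and $t\le K_0$,
$$
\mathcal L\big(h|\xi|^2\big)\le-h'(K_0)|\xi|^2,
$$
and $h'(K_0)>0$ does not depend on $\lambda$.

On $[t_0,K_0]$, the functions $G'$ and $G''$ are bounded independently of $\lambda$, whereas
$$
G\ge\int_0^{t_0}\frac{ds}{\lambda+Ks}\longrightarrow\infty\qquad\text{as }\lambda\to0.
$$
So $1/G$ and its first two derivatives tend to zero uniformly there. Also $\eta$, $\partial\eta$ and $\mathcal L\eta$ are $O(|\xi|)$, and $\partial t$ and $\mathcal Lt$ are $O(1)$. Hence $K\mathcal L(\eta^2/G)=o(1)|\xi|^2$ as $\lambda\to0$, at a rate depending only on $K_0$ and $d$. Thus (6) holds for small $\lambda$. ∎

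## 3. Proof of Theorem 2

We use the following form of [CIL, Theorem 3.2], in which $\bar J^{2,\pm}$ are the closed semijets.

**Theorem on sums.** *Let $U$ and $-V$ be upper semicontinuous and let $\Phi$ be $C^2$. Suppose $U(x)-V(y)-\Phi(x,y)$ has an interior local maximum at $(x,y)$. Then for each $\theta>0$ there are symmetric matrices $X,Y$ with*
$$
(\Phi_x,X)\in\bar J^{2,+}U(x),\qquad(-\Phi_y,Y)\in\bar J^{2,-}V(y),\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\nabla^2\Phi+\theta I .
$$

Fix $K,\lambda,\delta$ as in Lemma 4. For $0<\varepsilon\le1$ put
$$
U=e^{\varepsilon u},\qquad V=1+\varepsilon v,\qquad \Phi=N\big(W+\varepsilon^2(1+t)\big).
$$
We claim that, for a large $N$ independent of $\varepsilon$,
$$
\Psi(x,y):=U(x)-V(y)-\Phi(x,y)\le0\quad\text{on }\Sigma.\tag{9}
$$
This suffices. Since $U\ge1+\varepsilon u$, it gives
$$
u(x)-v(y)\le N\big(W/\varepsilon+(1+K_0)\varepsilon\big).
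$$
If $W\le1$, let $\varepsilon\to\sqrt W$. If $W>1$, use $|u|,|v|\le C$. In both cases (3) follows from (5).

Suppose that (9) fails. Below, $C$ does not depend on $N$ or $\varepsilon$.

**Step 1: the maximum is attained.** By (2), (5) and $\sqrt{t+\eta}\le\sqrt t+|\eta|/\sqrt t$, we have $u(x)-v(y)\le C(\sqrt W+\sqrt t)$. Therefore
$$
U(x)-V(y)\le\varepsilon\big(u(x)-v(y)\big)+C\varepsilon^2\le C(\varepsilon^2+W+t).
$$
For large $N$, every point with $\Psi\ge0$ thus satisfies
$$
u(x)\ge v(y),\qquad \varepsilon^2+|\xi|^2+\eta^2/t\le Ct/N .
$$
If $N$ is large enough, this forces $|\xi|\le\delta$ and $|\eta|\le t/2$. By the bound on $\nabla^2\psi$, it also forces
$$
\psi\ge t-|\eta|-C|\xi|^2\ge t/2\ge\varepsilon^2\quad\text{on }[x,y].
$$
Hence $\{\Psi\ge0\}$ lies in a compact subset of $\Sigma$. The upper semicontinuous function $\Psi$ attains a positive maximum at some $(x,y)\in\Sigma$. Take $r$ and $M=mq$ from Lemma 4 at this point.

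**Step 2: the viscosity inequalities.** Take $X,Y$ from the theorem on sums, and write $U=U(x)$. Since $u=\varepsilon^{-1}\log U$,
$$
\frac1{\varepsilon U}\Big(\Phi_x,\;X-\frac{\Phi_x\otimes\Phi_x}{U}\Big)\in\bar J^{2,+}u(x).
$$
The subsolution inequality, multiplied by $(1+r)^2\varepsilon U$, is
$$
\inf_\beta\sup_\alpha\,(1+r)^2\Big[\operatorname{tr}(aX)-\frac{|\sigma^*\Phi_x|^2}{2U}+b\cdot\Phi_x+\varepsilon U\big(f(x)-cu(x)\big)\Big]\ge0 .
$$
In the supersolution inequality, use (A2) to replace $Y$ by $q^*Yq$, and multiply by $m^2\varepsilon$:
$$
\inf_\beta\sup_\alpha\Big[\operatorname{tr}(MaM^*Y)-m^2b\cdot\Phi_y+\varepsilon m^2\big(f(y)-cv(y)\big)\Big]\le0 .
$$
Testing the matrix inequality on the vectors $((1+r)\sigma_k,M\sigma_k)$ gives
$$
(1+r)^2\operatorname{tr}(aX)-\operatorname{tr}(MaM^*Y)\le\tfrac12\sum_k\partial_k^2\Phi+C\theta .
$$
Subtract the two viscosity inequalities, use $\inf\sup P-\inf\sup Q\le\sup\sup(P-Q)$, and let $\theta\to0$. The result is
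$$
0\le\sup_{\alpha,\beta}\Big[\mathcal L\Phi-\frac{(1+r)^2}{2U}|\sigma^*\Phi_x|^2+\varepsilon R\Big],\tag{10}
$$
where
$$
R=\big((1+r)^2U-m^2\big)\big(f(x)-cu(x)\big)+m^2\big(f(x)-f(y)\big)-m^2c\big(u(x)-v(y)\big).
$$

**Step 3: the contradiction.** We have $U=1+O(\varepsilon)$, $m=1+O(|\xi|)$ and $c\,(u(x)-v(y))\ge0$. Hence
$$
\varepsilon R\le C\varepsilon(|r|+|\xi|+\varepsilon)\le C\big(r^2+|\xi|^2+\varepsilon^2\big).
$$
Also $\Phi_x=NW_x$ and $(1+r)^2/(2U)\ge1/C$. By (6), the bracket in (10) is at most
$$
(C-N\lambda)\big(r^2+|\xi|^2+\varepsilon^2\big)+\Big(\frac N{\lambda^2}-\frac{N^2}C\Big)|\sigma^*W_x|^2 .
$$
For large $N$ this is at most $-\varepsilon^2$ for all $\alpha,\beta$, contradicting (10). ∎

## 4. Proof of Theorem 1

Call $\zeta=\max(\varphi_1,\dots,\varphi_k)$, with $\varphi_i\in C^3(\mathbb R^d)$, a *lower function* if $\zeta\le g$ on $\partial D$ and
$$
H[\varphi_i](x)>0\quad\text{whenever }x\in D\text{ and }\varphi_i(x)=\zeta(x).
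$$
The maximum of two lower functions is a lower function. *Upper functions* are defined with a minimum and the reverse inequalities.

**Lemma 5.** *On $\bar D$, every lower function is at most $v^+$, and every upper function is at least $v^+$.*

*Proof.* On $\partial D$ we have $v^+=g$, so fix $x\in D$. Itô's formula and (A1) give $E\tau\le\psi(x)\le K_0$ for all controls.

Let $\zeta$ be a lower or upper function and let $0<\Delta\le1$. Partition $D$ into finitely many nonempty Borel sets $D_j$ of diameter at most $\Delta$, on each of which $\zeta$ equals one of its pieces. Call that piece $\varphi_j$, and pick $z_j\in D_j$. The functions $H^{\alpha\beta}[\varphi_j]$ have a common Lipschitz constant $\Lambda$ on $D$, independent of $\Delta$.

*Lower functions.* Since $H[\varphi_j](z_j)>0$, there is a measurable map $S_j:B\to A$ with
$$
H^{S_j(\beta)\beta}[\varphi_j](z_j)>0\quad\text{for all }\beta.\tag{11}
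$$
If $f$ is continuous in $\alpha$, take the first suitable term of a fixed dense sequence in $A$. For the other alternative, see Section 5.

Define a strategy recursively: on $[n\Delta,(n+1)\Delta)$, play $\alpha_s=S_j(\beta_s)$ if $x_{n\Delta}\in D_j$, and a fixed action if $x_{n\Delta}\notin D$. By induction on $n$, this strategy is nonanticipating. Given any $\beta_\cdot$, put
$$
Z_s=e^{-\phi_{s\wedge\tau}}\zeta(x_{s\wedge\tau})+\int_0^{s\wedge\tau}e^{-\phi_{s'}}f^{\alpha_{s'}\beta_{s'}}(x_{s'})\,ds'.
$$
On the event $\{\tau>n\Delta,\ x_{n\Delta}\in D_j\}$, apply Itô's formula to $e^{-\phi_s}\varphi_j(x_s)$ from $n\Delta$ to $(n+1)\Delta\wedge\tau$. We have $\zeta=\varphi_j$ at the start and $\zeta\ge\varphi_j$ at the end. In between, (11) gives
$$
H^{\alpha_s\beta_s}[\varphi_j](x_s)\ge-\Lambda\big(\Delta+|x_s-x_{n\Delta}|\big).
$$
Since $E\big(|x_s-x_{n\Delta}|\,\big|\,\mathcal F_{n\Delta}\big)\le C\sqrt\Delta$ for $s\in[n\Delta,(n+1)\Delta]$, we obtain
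$$
EZ_{(n+1)\Delta}-EZ_{n\Delta}\ge-C\Lambda\Delta^{3/2}P(\tau>n\Delta).
$$
Sum over $n$, using $\sum_n\Delta P(\tau>n\Delta)\le E\tau+\Delta$ and dominated convergence. As $\zeta\le g$ on $\partial D$,
$$
J\ge EZ_\tau\ge\zeta(x)-C\Lambda\sqrt\Delta\quad\text{for every }\beta_\cdot .
$$
Letting $\Delta\to0$ gives $v^+(x)\ge\zeta(x)$.

*Upper functions.* Choose $\beta^{(j)}\in B$ with $H^{\alpha\beta^{(j)}}[\varphi_j](z_j)<0$ for all $\alpha$. Given a strategy $\mu$, define $\beta_\cdot$ recursively: on $[n\Delta,(n+1)\Delta)$, play $\beta^{(j)}$ if $x_{n\Delta}\in D_j$, and a fixed action if $x_{n\Delta}\notin D$.

This is well defined. By nonanticipation, the restriction of $\beta_\cdot$ to $[0,n\Delta)$ determines that of $\mu(\beta_\cdot)$, and hence $x_{n\Delta}$, up to null sets. The same computation with reversed inequalities gives
$$
J(x;\mu(\beta_\cdot),\beta_\cdot)\le\zeta(x)+C\Lambda\sqrt\Delta.
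$$
Thus $v^+(x)\le\zeta(x)$. ∎

Let $\underline v$ be the supremum of all lower functions and $\bar v$ the infimum of all upper functions. Then $\underline v$ is lower semicontinuous, $\bar v$ is upper semicontinuous, and $\underline v\le v^+\le\bar v$.

**Boundary behaviour.** For $0<\varepsilon\le K_0$, let $g_\varepsilon$ be a mollification of $g$ at scale $\varepsilon$. Then $|g_\varepsilon-g|\le C\varepsilon$ and $|H^{\alpha\beta}[g_\varepsilon]|\le C/\varepsilon$. By (A1) and $c\ge0$, for a large $C_1=C_1(K_0,d)$ the functions
$$
\zeta_\varepsilon^\pm=g_\varepsilon\pm C_1(\varepsilon+\psi/\varepsilon)
$$
are an upper and a lower function, respectively. Letting $\varepsilon\to\sqrt{\psi(x)}$ at each point gives
$$
g-C\sqrt\psi\le\underline v\le v^+\le\bar v\le g+C\sqrt\psi\quad\text{on }\bar D.\tag{12}
$$

**The envelope $\underline v$ is a supersolution.** Otherwise some $C^2$ function $\varphi$ touches $\underline v$ from below at a point $x_0\in D$, with $H[\varphi](x_0)>0$. Replace $\varphi$ by its second-order Taylor polynomial minus $\theta|x-x_0|^2+\Theta|x-x_0|^4$, with $\theta$ small and $\Theta$ large. Then $H[\varphi](x_0)>0$ still holds, and $\varphi<\underline v$ on $\bar D\setminus\{x_0\}$.

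Choose an open ball $\mathcal O\ni x_0$ with $\bar{\mathcal O}\subset D$ and $H[\varphi]>0$ on $\bar{\mathcal O}$. By compactness, some finite maximum $\zeta$ of lower functions exceeds $\varphi$ on $\bar D\setminus\mathcal O$. For small $\rho>0$ we have $\varphi+\rho<\zeta$ on $\bar D\setminus\mathcal O$ and $H[\varphi+\rho]>0$ on $\mathcal O$. So $\max(\zeta,\varphi+\rho)$ is a lower function exceeding $\underline v$ at $x_0$, a contradiction.

Symmetrically, $\bar v$ is a subsolution.

**Conclusion.** By (12), Theorem 2 applies with $u=\bar v$ and $v=\underline v$. Taking $x=y$ gives $\bar v\le\underline v$, so $\underline v=v^+=\bar v$. Thus $v^+$ is continuous on $\bar D$ and is a viscosity solution with boundary values $g$.

Now (3) holds with $u=v=v^+$, so $v^+$ is locally Lipschitz and hence differentiable almost everywhere. At a point $y$ of differentiability, take $x=y\pm s\xi$, divide by $s$ and let $s\downarrow0$. This gives (1).

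For uniqueness, let $u\in C(\bar D)$ be any viscosity solution with boundary values $g$. A positive maximum of $u-\zeta^+_\varepsilon$ would be interior, and there
$$
0\le H(\nabla^2\zeta_\varepsilon^+,\nabla\zeta_\varepsilon^+,u,x)\le H[\zeta_\varepsilon^+]<0.
$$
So $u\le\zeta_\varepsilon^+$, and likewise $u\ge\zeta_\varepsilon^-$. Hence $|u-g|\le C\sqrt\psi$. Theorem 2 with $x=y$, applied in both orders, gives $u=v^+$. ∎

## 5. The measurability condition

The condition in Section 1.1 was used only to obtain (11). Theorem 2 does not need it.

**Borel payoffs.** Suppose $A$ is a Borel subset of a Polish space, and let $\hat B$ be the completion of $B$. The set $\{(\beta,\alpha):H^{\alpha\beta}[\varphi_j](z_j)>0\}$ is the trace on $B\times A$ of a Borel subset of $\hat B\times A$.

The Jankov–von Neumann theorem says that a Borel subset of a product of standard Borel spaces has a universally measurable selector over its projection [Ke, Theorems 18.1 and 21.10]. This gives $S_j$. For each control $\beta_\cdot$, the map $S_j$ agrees with a Borel map almost everywhere for the measure $\int_0^\infty e^{-s}P(\beta_s\in\cdot\,)\,ds$. So $S_j(\beta_s)$ is progressively measurable after a change on a $ds\otimes dP$-null set. Such a change affects neither nonanticipation nor the payoff, and the proof of Lemma 5 applies.

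**The condition cannot simply be dropped.** By [SZ], there is a function $\chi:\mathbb R\to\mathbb R$ whose restriction to every set of cardinality continuum is discontinuous. Let $A\subset\mathbb R^2$ be its graph and let $B=\mathbb R$. Put $f^{\alpha\beta}=1$ if the first coordinate of $\alpha$ equals $\beta$, and $f^{\alpha\beta}=0$ otherwise. This $f$ is Borel. Take
$$
D=(-1,1),\qquad \psi=(1-x^2)/2,\qquad \sigma=\sqrt2,\qquad b=c=g=0.
$$
Then $H[u]=u''+1$, and (A1) and (A2) hold.

Against $\beta_s=s$, every control $\alpha_\cdot$ earns zero. Otherwise some Borel path would satisfy $\alpha_s=(s,\chi(s))$ on a set of positive measure. Lusin's theorem would then give a compact set of positive measure on which $\chi$ restricts to a continuous function. Therefore $v^+=0$, which does not solve $u''+1=0$.
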